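\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\g}{\mathfrak g}
\newcommand{\hg}{\widehat{\mathfrak g}}
\newcommand{\LL}{\mathfrak L}
\newcommand{\h}{\mathfrak h}
\newcommand{\n}{\mathfrak n}
\newcommand{\bb}{\mathfrak b}
\newcommand{\p}{\mathfrak p}
\newcommand{\qq}{\mathfrak q}
\newcommand{\uu}{\mathfrak u}
\newcommand{\mm}{\mathfrak m}
\newcommand{\cR}{\mathcal R}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
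\newcommand{\ot}{\otimes}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pr}{\mathrm{pr}}

\begin{document}
\title{On Classical Twists of Kac--Moody Lie Bialgebras\\ and their Quantization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Quasi-trigonometric $r$-matrices are the classical twists of the standard Lie bialgebra
structure on $\g[u]$, a parabolic subalgebra of a loop algebra. We classify the classical twists
of every standard parabolic subalgebra of every symmetrizable Kac--Moody algebra: each is
conjugate to the twist of a unique Belavin--Drinfeld quadruple. This was known in finite and
affine type. It follows that all these Lie bialgebras have explicit quantizations. We also give
a closed formula for a quantum $R$-matrix of every quasi-trigonometric $r$-matrix of
$\mathfrak{sl}(n)$. It extends the Gerstenhaber--Giaquinto--Schack formula to all
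Belavin--Drinfeld triples on the extended Dynkin diagram.
\end{abstract}

\section{Introduction}

Let $\g$ be a simple complex Lie algebra with Casimir tensor $\Omega$. A function $X(u,v)$ with
values in $\g\ot\g$ solves the classical Yang--Baxter equation (CYBE) if
\begin{equation}\label{cybe}
[X^{12},X^{13}]+[X^{12},X^{23}]+[X^{13},X^{23}]=0,
\end{equation}
where $X^{ij}=X^{ij}(u_i,u_j)$. Belavin and Drinfeld \cite{BD} described the trigonometric
solutions by partial isometries of affine Dynkin diagrams. Khoroshkin, Pop, Samsonov, Stolin and
Tolstoy \cite{KPSST} studied the \emph{quasi-trigonometric} solutions
\begin{equation}\label{qt}
X(u,v)=\frac{v\Omega}{u-v}+p(u,v),\qquad p\ \text{a polynomial},
\end{equation}
which correspond to the classical twists of the standard Lie bialgebra $\g[u]$. They attached
such solutions to vertices of the extended Dynkin diagram, classified those attached to
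multiplicity free roots, and quantized those attached to the first root of $\mathfrak{sl}(n)$.

Pop and Stolin \cite{PS} extended the classification to all vertices. Abedin and Maximov
\cite{AM} then classified the twists of loop algebras, twisted or not, and of their parabolic
subalgebras. Their proof uses sheaves of Lie algebras on a nodal cubic \cite{AB} to reduce the
problem to the list of \cite{BD}, so it needs a spectral parameter. The standard Lie bialgebra
structure exists on every symmetrizable Kac--Moody algebra, but to our knowledge its twists have
not been classified in indefinite type.

Our first result, Theorem \ref{main}, classifies the twists for all symmetrizable Kac--Moody
algebras and all their standard parabolic subalgebras. The proof is uniform and does not use the
earlier classifications. It begins, as the Belavin--Drinfeld argument does, with the generalized
eigenspaces of the $r$-matrix. The difficulty is to conjugate them into Borel subalgebras
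without a Killing form or a theory of maximal orders. We attach to them a pure spinor, obtain
from it a vector of the module $L(\rho)$ which satisfies the Pl\"ucker equations, and apply a
theorem of Peterson and Kac \cite{PK}.

The second part of the paper concerns quantization. Every classical twist can be quantized
\cite{H}. Explicit quantum twists for Belavin--Drinfeld data are due to Etingof, Schedler and
Schiffmann \cite{ESS} and to Isaev and Ogievetsky \cite{IO}, and the passage to Kac--Moody
algebras is outlined in \cite[Section 8]{ES}. In Section 4 we prove the formula of \cite{IO} in
the generality we need, along the lines sketched there. By Theorem \ref{main} it covers all
classical twists up to conjugation.

In a representation, this quantization is a long product of $q$-exponentials. For constant
$r$-matrices of $\mathfrak{sl}(n)$, Gerstenhaber, Giaquinto and Schack \cite{GGS} conjectured a
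closed formula, which Schedler \cite{S1} proved by a combinatorial expansion of the product.
With a spectral parameter, closed formulas were found for the associative triples
\cite{S2,P}, which in particular preserve the orientation of the diagram. The quantization of
general quasi-trigonometric solutions is listed as a problem in \cite[Section 7]{BGS}. Our second
result, Theorem \ref{ggs}, is a closed formula for every triple on the extended Dynkin diagram of
$\mathfrak{sl}(n)$. We obtain it from a linear recursion for the entries of the $R$-matrix. This
also gives a short proof of Schedler's theorem.

\section{Kac--Moody Lie bialgebras and their twists}

Let $\hg$ be the complex Kac--Moody algebra of a symmetrizable generalized Cartan matrix, with
simple roots $\alpha_i$, $i\in I$, and a standard invariant form \cite{K}. Throughout, $\LL$
denotes either $\hg$ or the quotient of $[\hg,\hg]$ by its centre. In both cases
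$\LL=\n_-\oplus\h\oplus\n_+$ is graded by the root lattice and has a nondegenerate invariant
form, by which we identify $\h$ with $\h^*$. We write $\LL_k$ for the part of height $k$ and put
$\bb_\pm=\h\oplus\n_\pm$. The Chevalley generators are normalized by $(e_i,f_i)=1$, and
$h_i=[e_i,f_i]$. Then $\alpha_i(h)=(h_i,h)$, and
\begin{equation}\label{pos}
(h_i,h_j)>0\iff i=j .
\end{equation}
For $S\subseteq I$ let $\p_S$ be generated by $\bb_+$ and the $f_i$, $i\in S$. In particular
$\p_I=\LL$.

Let $\{x_a\}$ and $\{x^a\}$ be dual homogeneous bases of $\n_+$ and $\n_-$, and let $\Omega_\h$ be
the Casimir tensor of $\h$. The formal sum
\[
r_0=\tfrac12\Omega_\h+\sum_a x_a\ot x^a
\]
satisfies \eqref{cybe} degree by degree. The cobracket $\delta(x)=[x\ot1+1\ot x,r_0]$ is the
\emph{standard} Lie bialgebra structure on $\LL$, and it restricts to each $\p_S$.

\begin{definition}
A \emph{classical twist} of $\p_S$ is an element $t\in\wedge^2\p_S$ such that $r_0+t$ satisfies
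\eqref{cybe}. Its cobracket is $\delta_t(x)=[x\ot1+1\ot x,r_0+t]$.
\end{definition}

Here $t$ is a finite sum, and the condition is the usual twist equation. To $r_0+t=\sum a\ot b$
we attach the operator $Tx=\sum(b,x)\,a$ on $\LL$. The operator $T_0$ of $r_0$ equals $1$,
$\frac12$, $0$ on $\n_+$, $\h$, $\n_-$ respectively.

\begin{lemma}\label{op}
Classical twists of $\LL$ correspond bijectively to operators $T$ such that $T-T_0$ has finite
rank, $T+T^*=1$, and
\begin{equation}\label{rb}
[Tx,Ty]=T(x*y),\qquad\text{where}\quad x*y=[Tx,y]+[x,Ty]-[x,y].
\end{equation}
The twist lies in $\wedge^2\p_S$ if and only if $T=1$ on $\p_S^\perp$.
\end{lemma}

\begin{proof}
A skew operator of finite rank vanishes on the orthogonal of its image, so it comes from an
element of $\wedge^2\LL$. Pairing the last two factors of \eqref{cybe} with $x$ and $y$ gives
$[Tx,Ty]-T[x,Ty]+T[T^*x,y]=0$, which is \eqref{rb}. The last claim holds because
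$\p_S^\perp\subseteq\n_+$ and $\p_S^{\perp\perp}=\p_S$.
\end{proof}

Equation \eqref{rb} is equivalent to
\begin{equation}\label{rb2}
[(T-1)x,(T-1)y]=(T-1)(x*y),
\end{equation}
which says that $1-T$ also satisfies \eqref{rb}.

Let $H\cong(\CC^*)^I$ be the torus which acts on $\LL$ through the root grading. Let
$P_S\subset\mathrm{Aut}(\LL)$ be generated by $H$ and the groups $\exp\mathrm{ad}\,\LL_\alpha$,
where $\alpha$ is a real root and $\LL_\alpha\subset\p_S$. Put $G=P_I$ and $B_+=P_\emptyset$, and
let $B_-$ be the opposite group. By \cite{PK} we have the Bruhat and Birkhoff decompositions
\begin{equation}\label{bruhat}
G=\bigcup_w B_+wB_+=\bigcup_w B_+wB_-,
\end{equation}
where $w$ runs over representatives of the Weyl group.

The group $G$ is generated by $H$ and the elements $\exp\mathrm{ad}(ce_i)$,
$\exp\mathrm{ad}(cf_i)$. Each of these commutes with $T_0$ on the orthogonal of
$\h+\CC e_i+\CC f_i$. Hence $gT_0g^{-1}-T_0$ has finite rank for all $g\in G$. By Lemma
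\ref{op}, the rule $T\mapsto gTg^{-1}$ defines an action $t\mapsto g\cdot t$ of $P_S$ on the
classical twists of $\p_S$. The map $g$ is an isomorphism from $(\p_S,\delta_t)$ to
$(\p_S,\delta_{g\cdot t})$.

\begin{example}\label{exqt}
Let $\LL=\g[u,u^{-1}]$ and $S=I\setminus\{0\}$, where $0$ is the affine vertex. Then
$\p_S=\g[u]$, and $r_0$ is the expansion in $u/v$ of $r_{DJ}+u\Omega/(v-u)$, where $r_{DJ}$ is
the Drinfeld--Jimbo $r$-matrix. Solutions of the form \eqref{qt} are unitary
\cite[Appendix]{KPSST}, so they are exactly the functions $-(r_0+t)$ with $t$ a classical twist
of $\g[u]$. The group $P_S$ acts by gauge transformations and by the dilations $u\mapsto cu$.
\end{example}

\begin{definition}
A \emph{Belavin--Drinfeld quadruple} $Q=(\Gamma_1,\Gamma_2,\tau,s)$ consists of subsets
$\Gamma_1,\Gamma_2\subseteq I$ of finite type, a bijection $\tau:\Gamma_1\to\Gamma_2$ and an
element $s\in\wedge^2\h$ such that

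1) $(h_{\tau i},h_{\tau j})=(h_i,h_j)$ for $i,j\in\Gamma_1$, and $\tau$ has no cycles;

2) the operator $T$ on $\h$ attached to $r_\h=\frac12\Omega_\h+s$ satisfies
\begin{equation}\label{bd}
T(h_i-h_{\tau i})=h_i,\quad\text{or equivalently}\quad T^*h_i=-Th_{\tau i}\qquad(i\in\Gamma_1).
\end{equation}
\end{definition}

Let $\psi$ be the endomorphism of the Lie algebra $\n_+$ which sends $e_i$ to $e_{\tau i}$ for
$i\in\Gamma_1$ and kills the other generators. It is nilpotent and has finite rank, so
\begin{equation}\label{tQ}
t_Q=s+\sum_{k\ge1}\sum_a\bigl(\psi^k(x_a)\ot x^a-x^a\ot\psi^k(x_a)\bigr)
\end{equation}
is a finite sum. It lies in $\wedge^2\p_S$ if and only if $\Gamma_1\subseteq S$. The operator of
$r_0+t_Q$ preserves $\h$ and $\n_\pm$ and equals $(1-\psi)^{-1}$ on $\n_+$.

\begin{remark}
Suppose that $\LL=\hg$ or that $\LL$ is a loop algebra. Then 1) implies that the vectors
$h_i-h_{\tau i}$ are independent and that \eqref{bd} is compatible with the skew-symmetry of $s$.
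So the admissible $s$ form a nonempty affine space over $\wedge^2\mathfrak l$, where
$\mathfrak l\subseteq\h$ is the orthogonal of these vectors.
\end{remark}

\section{Classification of classical twists}

\begin{theorem}\label{main}
For every symmetrizable generalized Cartan matrix and every $S\subseteq I$, the map
$Q\mapsto t_Q$ induces a bijection from the Belavin--Drinfeld quadruples with
$\Gamma_1\subseteq S$ to the $P_S$-orbits of classical twists of $\p_S$.
\end{theorem}

We need two facts about the irreducible $\hg$-module $L(\rho)$, where $\rho(\alpha_i^\vee)=1$ for
all $i$. The Casimir tensor $\widehat\Omega$ of $\hg$ acts on $L(\rho)\ot L(\rho)$ and commutes
with $\hg$.

\begin{theorem}[Peterson--Kac \cite{PK}]\label{pk}
Let $\Lambda$ be a dominant integral weight. A nonzero vector $\xi\in L(\Lambda)$ satisfies
$\widehat\Omega(\xi\ot\xi)=(\Lambda,\Lambda)\,\xi\ot\xi$ if and only if it is the image of a
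highest weight vector under an element of the Kac--Moody group.
\end{theorem}

Let $E=\LL$ if $\dim\h$ is even. Otherwise let $E$ be the orthogonal sum of $\LL$ and a
nondegenerate line of height $0$ on which $\hg$ acts trivially. Split the part $E_0$ of height
$0$ into isotropic halves $E_0^\pm$ and put $E^\pm=\n_\pm\oplus E_0^\pm$. The space
$\mathbb S=\bigwedge E^-$ is a module over the Clifford algebra of $E$. Here $E^-$ acts by
multiplication, $E^+$ acts by contraction, and $\gamma(y)\gamma(z)+\gamma(z)\gamma(y)=(y,z)$.
The second fact is the spin construction for the adjoint representation (cf.\ \cite{KP,W}). We
prove the form we need in the Appendix.

\begin{proposition}\label{spin}
There is an action of $\hg$ on $\mathbb S$ with $[x,\gamma(y)]=\gamma([x,y])$ for $x\in\hg$,
$y\in E$, under which $\mathbb S$ is a direct sum of copies of $L(\rho)$.
\end{proposition}

The next statement is the main step of the classification.

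\begin{proposition}\label{key}
Let $\qq\subseteq\LL$ be a subalgebra with $\LL_{\ge k}\subseteq\qq^\perp\subseteq\qq$ for some
$k\ge1$. If $\qq/\qq^\perp$ is solvable, then $\qq\subseteq g\bb_+$ for some $g\in G$.
\end{proposition}

\begin{proof}
By invariance of the form, $\qq^\perp$ is an ideal of $\qq$. Also $\qq\subseteq\LL_{>-k}$, so
$\qq/\qq^\perp$ is finite-dimensional. Let $\qq'\subseteq E$ be the sum of $\qq$ and the extra
line, if there is one. The solvable algebra $\qq/\qq^\perp$ acts by skew operators on the
nondegenerate quadratic space $\qq'/\qq^\perp$, so it preserves a maximal isotropic subspace. Let
$W\subseteq\qq'$ be the preimage of this subspace. Then $[\qq,W]\subseteq W$, and $W/E_{\ge k}$ is
maximal isotropic in the even-dimensional space $E_{>-k}/E_{\ge k}$.

The vectors of $\mathbb S$ killed by $\gamma(E_{\ge k})$ form the spin module
$\bigwedge(E^-\cap E_{>-k})$ of that space. Therefore the vectors killed by $\gamma(W)$ form a
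line. By Proposition \ref{spin} this line is stable under $\widehat\qq$, where $\widehat\qq=\qq$
if $\LL=\hg$, and otherwise $\widehat\qq$ is the preimage of $\qq$ in $[\hg,\hg]$. Projecting to
a summand of $\mathbb S$, we find $0\ne\xi\in L(\rho)$ with $\widehat\qq\,\xi\subseteq\CC\xi$.

In both cases $\widehat\qq$ contains its orthogonal in $\hg$, because the orthogonal of the
centre is $[\hg,\hg]$. Increase $k$ so that $\hg_{\ge k}\xi=0$. Then $\widehat\Omega$ acts on
$\xi\ot\xi$ as the Casimir tensor of $F=\bigoplus_{|j|<k}\hg_j$. Since $\widehat\qq\cap F$ is
coisotropic in $F$, this tensor lies in $\widehat\qq\ot F+F\ot\widehat\qq$. It is symmetric, so
\begin{equation}\label{pl}
\bigl(\widehat\Omega-(\rho,\rho)\bigr)(\xi\ot\xi)=\xi\ot\zeta+\zeta\ot\xi
\end{equation}
for some $\zeta\in L(\rho)$.

We claim that $\zeta=0$. Let $\phi:L(\rho)\to\CC$ take the coefficient of a highest weight vector
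$\xi_\rho$. The functional $\phi\ot\phi$ kills the image of $\widehat\Omega-(\rho,\rho)$. Hence
\eqref{pl} gives $\phi(g\xi)\phi(g\zeta)=0$ for all
$g=\exp(c_1e_{i_1})\cdots\exp(c_me_{i_m})$. By irreducibility, $\phi(e_{j_1}\cdots
e_{j_l}\xi)\ne0$ for some word $j_1\dots j_l$. So $\phi(g\xi)$ is a nonzero polynomial in
$c_1,\dots,c_m$ whenever $i_1\dots i_m$ contains this word. If $\zeta\ne0$, the same applies to
$\zeta$. Concatenating the two words, we get two nonzero polynomials with zero product, which is
absurd.

By Theorem \ref{pk}, $\CC\xi=g\,\CC\xi_\rho$ for some $g$ in the Kac--Moody group. The stabilizer
of $\CC\xi_\rho$ in $\hg$ is the positive Borel subalgebra. Indeed, it is graded, and if
$x\in\hg_{-\alpha}$, $y\in\hg_\alpha$ with $\alpha>0$, then
$yx\xi_\rho=(x,y)(\rho,\alpha)\xi_\rho$ with $(\rho,\alpha)>0$. Thus $\qq\subseteq g\bb_+$.
\end{proof}

Now fix a classical twist with operator $T$. Since $T^2-T$ has finite rank, $T$ is annihilated by
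a nonzero polynomial, and $\LL$ is the sum of its generalized eigenspaces $\LL^\lambda$. Put
\[
\uu_+=\LL^1,\qquad\uu_-=\LL^0,\qquad\mm=\bigoplus_{\lambda\ne0,1}\LL^\lambda,\qquad
\qq_\pm=\mm\oplus\uu_\pm .
\]
Then $\dim\mm<\infty$, and for large $k$ we have $\LL_{\ge k}\subseteq\uu_+$ and
$\LL_{\le-k}\subseteq\uu_-$. The following argument goes back to Belavin and Drinfeld.

\begin{lemma}\label{eig}
The spaces $\qq_\pm$ are subalgebras, $\qq_\pm^\perp=\uu_\pm$, and $\mm$ is a solvable
subalgebra. The maps $\psi_+=1-T^{-1}$ on $\qq_+$ and $\psi_-=1-(1-T)^{-1}$ on $\qq_-$ are Lie
algebra endomorphisms, nilpotent on $\uu_+$ and $\uu_-$ respectively.
\end{lemma}

\begin{proof}
Since $T^*=1-T$, we have $\LL^\lambda\perp\LL^\mu$ unless $\lambda+\mu=1$. This gives
$\qq_\pm^\perp=\uu_\pm$. Let $b:\LL^\lambda\ot\LL^\mu\to\LL$ be the bracket and let
$D=T\ot1+1\ot T-1$. Then \eqref{rb} reads $b\,(T\ot T)=T\,b\,D$. If $\lambda+\mu\ne1$, then $D$
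is invertible, and therefore
\[
[\LL^\lambda,\LL^\mu]\subseteq\LL^\nu,\qquad\nu=\frac{\lambda\mu}{\lambda+\mu-1},\qquad
\nu-1=\frac{(\lambda-1)(\mu-1)}{\lambda+\mu-1}.
\]
If $\lambda+\mu=1$ and $\lambda\mu\ne0$, then $D$ is nilpotent and
$b=T^mb\,D^m(T\ot T)^{-m}=0$ for large $m$. So $\mm$ and $\qq_\pm$ are subalgebras.

The maps $\psi_\pm$ respect brackets by \eqref{rb} and \eqref{rb2}, and they are nilpotent on
$\uu_\pm$ by definition. On $\mm$ the map $\psi_+$ is an automorphism without nonzero fixed
vectors. A finite-dimensional complex Lie algebra with such an automorphism is solvable \cite{J}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Each $t_Q$ is a classical twist by Theorem \ref{twist} below, whose proof does not use this
section. Let $t$ be any classical twist of $\p_S$.

\emph{Step 1: after conjugation by $G$, the operator $T$ preserves $\h$ and $\n_\pm$.}
By Lemma \ref{eig}, Proposition \ref{key} and the Chevalley involution, we have
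$\qq_\pm\subseteq g_\pm\bb_\pm$ with $g_\pm\in G$. Apply the Birkhoff decomposition to
$g_+^{-1}g_-$. After conjugating $T$ we get $\qq_+\subseteq\bb_+$ and $\qq_-\subseteq w\bb_-$.
Since $\qq_++\qq_-=\LL$, every negative root occurs in $w\bb_-$, so $w=1$.

Now $\n_+=\bb_+^\perp\subseteq\uu_+$, so $\qq_+=\mathfrak a\oplus\n_+$ with $\mathfrak a$
coisotropic in $\h$. No $\alpha_i$ vanishes on $\mathfrak a$, since otherwise $h_i$ would be
isotropic. The same holds for $\qq_-$, and hence
\begin{equation}\label{der}
[\qq_\pm,\qq_\pm]=\n_\pm .
\end{equation}
So $\psi_\pm$ preserves $\n_\pm$ and is nilpotent there. Consequently $T$ preserves $\n_\pm$. As
$T^*=1-T$, it also preserves $\h=(\n_+\oplus\n_-)^\perp$.

\emph{Step 2: construction of the quadruple.}
The endomorphisms $\psi_+|_{\n_+}$ and $\psi_-|_{\n_-}$ are adjoint. So $\psi_+$ preserves the
orthogonal of $[\n_-,\n_-]$ in $\n_+$, that is, $\psi_+(e_i)=\sum_jc_{ij}e_j$. Equations
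\eqref{rb} and \eqref{rb2} give
\[
\psi_+[Th,x]=[(T-1)h,\psi_+x]\qquad(h\in\h,\ x\in\n_+).
\]
If $c_{ij}\ne0$, it follows that $\alpha_i\circ T=\alpha_j\circ(T-1)$ on $\h$. This means that
$z=h_i-h_j$ satisfies $Tz=h_i$ and $(T-1)z=h_j$. Since $T+T^*=1$, we have
$(Tz,Tz')=((T-1)z,(T-1)z')$ for all $z,z'$. Therefore
\[
(h_i,h_{i'})=(h_j,h_{j'})\qquad\text{whenever}\quad c_{ij}\ne0,\ c_{i'j'}\ne0 .
\]
By \eqref{pos}, $i=i'$ if and only if $j=j'$. So the pairs $(i,j)$ with $c_{ij}\ne0$ form the
graph of an isometry $\tau:\Gamma_1\to\Gamma_2$, and \eqref{bd} holds.

Since $\psi_+$ is nilpotent on $\n_+$, the map $\tau$ has no cycles. We can thus make all
$c_{i,\tau i}$ equal to $1$ by conjugating with $H$. The image $\psi_+(\n_+)=(T-T_0)\n_+$ is
finite-dimensional and is the subalgebra generated by the $e_j$, $j\in\Gamma_2$. Hence $\Gamma_2$
and $\Gamma_1$ are of finite type. We have obtained a quadruple $Q$ whose operator agrees with $T$
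on $\h$ and $\n_+$, and by adjointness on $\n_-$. So the original twist is $t=g\cdot t_Q$ for
some $g\in G$.

\emph{Step 3: the element $g$ lies in $P_S$.} We first show that
\begin{equation}\label{par}
g\in G,\quad g\n_+\subseteq\p_S\quad\Longrightarrow\quad g\in P_S .
\end{equation}
By \eqref{bruhat} we may take $g=w$. If $w\ne1$, choose $j$ with $w^{-1}\alpha_j<0$. Then
$f_j\in w\n_+$, so $j\in S$. Multiplying $w$ on the left by the $j$-th simple reflection lowers
its length and keeps the hypothesis, and \eqref{par} follows by induction.

For the original twist, Lemma \ref{op} gives $\p_S^\perp\subseteq\uu_+$, so
$\qq_+\subseteq\p_S$. By \eqref{der}, $g\n_+=[\qq_+,\qq_+]\subseteq\p_S$. Hence $g\in P_S$. It
follows that $t_Q\in\wedge^2\p_S$, so $\Gamma_1\subseteq S$.

\emph{Step 4: uniqueness.}
For a twist $t_Q$ we have $\qq_\pm\subseteq\bb_\pm$, so \eqref{der} holds. If
$g\cdot t_Q=t_{Q'}$, then $g\n_+=\n_+$, and $g\in B_+$ by \eqref{par}. Such an element acts
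trivially on $\bb_+/\n_+$ and diagonally in the basis $\{e_i\}$ of $\n_+/[\n_+,\n_+]$. The action
of $T$ on the first space determines $s$. Its action on the second, taken up to diagonal
conjugation, determines $\tau$. So $Q=Q'$.
\end{proof}

\begin{example}
Consider the hyperbolic matrix
$\left(\begin{smallmatrix}2&-a\\-b&2\end{smallmatrix}\right)$, $ab>4$. If $a\ne b$, every
classical twist of $\hg$ is conjugate to a unique element of the line $\wedge^2\h$. If $a=b$,
there are exactly two further orbits, given by $\tau(1)=2$ and by $\tau(2)=1$.
\end{example}

\section{Quantum twists}

Put $q=e^{\hbar/2}$ and $\omega=q-q^{-1}$. Let $U$ be the Drinfeld--Jimbo algebra of $\LL$ over
$\CC[[\hbar]]$. It is generated by $\h$, $e_i$, $f_i$, subject to the weight relations, the
$q$-Serre relations and $[e_i,f_j]=\delta_{ij}(q^{h_i}-q^{-h_i})/\omega$. The elements of $\h$
are primitive, and
\[
\Delta(e_i)=e_i\ot q^{h_i}+1\ot e_i,\qquad\Delta(f_i)=f_i\ot1+q^{-h_i}\ot f_i .
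\]
Let $U(\p_S)$ be the Hopf subalgebra generated by $\h$, all $e_i$, and the $f_i$ with $i\in S$.

We use the standard description of the universal $R$-matrix (\cite{D}, \cite[Chapter 4]{L}):
\[
\cR=q^{\Omega_\h}\sum_{\beta\ge0}\Theta^0_\beta=1+\hbar r_0+O(\hbar^2).
\]
Here $\Theta^0_0=1$, and $\Theta^0_\beta$ is a combination of tensors $x\ot y$, with $x$ a
monomial of degree $\beta$ in the $e_i$ and $y$ a monomial of degree $-\beta$ in the $f_i$. Its
coefficients depend only on the numbers $(h_i,h_j)$ with $i,j$ in the support of $\beta$. The
quasitriangularity identities hold degree by degree. The sum over all $\beta$ supported in a
given subset of finite type converges $\hbar$-adically.

Fix a quadruple $Q$. Extend $\alpha_i\mapsto h_i$ additively to $\beta\mapsto h_\beta$, and
extend $\tau$ additively as well. As in \cite{IO}, put
\[
s_i=Th_i-\tfrac12h_i,\quad E_i=e_iq^{s_i},\quad F_i=f_iq^{s_i},\quad
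K_\beta=q^{2Th_\beta},\quad L_\beta=q^{-2T^*h_\beta}.
\]
The coproduct $\Delta_s=q^{-s}\Delta(\cdot)q^s$ has the $R$-matrix
$q^s\cR q^s=q^{2r_\h}\Theta$, where $\Theta=\sum_\beta\Theta_\beta$ and
$\Theta_\beta=q^{-s}\Theta^0_\beta q^s$. For $\beta=\sum k_i\alpha_i$ and
$s_\beta=\sum k_is_i$ we have $\Theta_\beta=\Theta^0_\beta\,(q^{s_\beta}\ot q^{s_\beta})$. So
the first factor of $\Theta_\beta$ is a polynomial in the $E_i$, and the second is a polynomial
in the $F_i$. Put
\[
\Phi=\sum_\beta\Theta_\beta^{13}(1\ot K_\beta\ot1),\qquad
\Psi=\sum_\beta\Theta_\beta^{13}(1\ot L_\beta\ot1).
\]
Cancelling the Cartan factors in the quasitriangularity identities and in the quantum
Yang--Baxter equation (QYBE), we get
\begin{equation}\label{qtri}
(\Delta_s\ot\id)\Theta=\Phi\,\Theta^{23},\qquad(\id\ot\Delta_s)\Theta=\Psi\,\Theta^{12},\qquad
\Theta^{12}\Phi\,\Theta^{23}=\Theta^{23}\Psi\,\Theta^{12}.
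\end{equation}

By \eqref{bd}, $L_\beta=K_{\tau\beta}$ when $\beta$ is supported in $\Gamma_1$, and for
$i,j\in\Gamma_1$
\[
(Th_{\tau i},h_{\tau j})=-(h_i,Th_{\tau j})=(Th_i,h_j).
\]
Written in the new generators, the Serre relations and the elements $\Theta_\beta$ depend only on
the numbers $(Th_i,h_j)$ for the indices involved. So the algebras generated by the $E_i$ and by
the $F_i$ have endomorphisms $\tau_+$ and $\tau_-$ such that $\tau_+(E_i)=E_{\tau i}$ and
$\tau_-(F_{\tau i})=F_i$ for $i\in\Gamma_1$, all other generators going to zero. For the same
reason $(\tau_+\ot\id)\Theta=(\id\ot\tau_-)\Theta$. For $k\ge1$ put
\[
\Theta_k=(\tau_+^k\ot\id)\Theta=(\id\ot\tau_-^k)\Theta .
\]
These elements lie in the $\hbar$-adic tensor square of $U$, since $\Gamma_1$ is of finite type.
They equal $1$ for large $k$, so the products below are finite. All products are taken in
increasing order of the index.

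\begin{theorem}[cf.\ \cite{ESS,IO,ES}]\label{twist}
Let $\Gamma_1\subseteq S$, $J=\Theta_1\Theta_2\cdots$ and $\cF=q^sJ$. Then $\cF$ is a quantum
twist of $U(\p_S)$:
\[
(\Delta\ot\id)(\cF)\,\cF^{12}=(\id\ot\Delta)(\cF)\,\cF^{23}.
\]
Moreover $\cR_Q:=(\cF^{21})^{-1}\cR\cF=1+\hbar(r_0+t_Q)+O(\hbar^2)$, and $t_Q$ is a classical
twist.
\end{theorem}

\begin{proof}
For $1\le j\le m$ put
$\Phi_{m,j}=\sum_\beta\bigl((\tau_+^m\ot\id)\Theta_\beta\bigr)^{13}(1\ot K_{\tau^j\beta}\ot1)$,
where $\beta$ runs over the elements on which $\tau^m$ is defined. Apply powers of $\tau_+$ to
the first factor and powers of $\tau_-$ to the third factor in \eqref{qtri}. For $a,b\ge1$ this
gives
\begin{gather*}
(\Delta_s\ot\id)\Theta_b=\Phi_{b,b}\Theta_b^{23},\qquad
(\id\ot\Delta_s)\Theta_a=\Phi_{a,1}\Theta_a^{12},\\
\Theta_a^{12}\,\Phi_{a+b,b}\,\Theta_b^{23}=\Theta_b^{23}\,\Phi_{a+b,b+1}\,\Theta_a^{12}.
\end{gather*}
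Let $Z_a=\prod_{b\ge1}(\Phi_{a+b,b}\Theta_b^{23})$. Then $Z_0=(\Delta_s\ot\id)J$, and
$Z_a=J^{23}$ for large $a$. By the last identity,
\[
Z_{a-1}\Theta_a^{12}=\Phi_{a,1}\prod_{b\ge1}\bigl(\Theta_b^{23}\Phi_{a+b,b+1}\bigr)\,
\Theta_a^{12}=\Phi_{a,1}\Theta_a^{12}Z_a .
\]
Using this for $a=1,2,\dots$ we get $(\Delta_s\ot\id)(J)J^{12}=(\id\ot\Delta_s)(J)J^{23}$, which
is the required equation for $\cF$. The counit conditions are clear.

Finally, $\cF=1+\hbar j+O(\hbar^2)$ with $j=\frac12s+\sum_{k\ge1}\sum_a\psi^k(x_a)\ot x^a$. So
$j-j^{21}=t_Q$, and the coefficient of $\hbar^2$ in the QYBE for $\cR_Q$ is the CYBE for
$r_0+t_Q$.
\end{proof}

Together with Theorem \ref{main} this gives the following.

\begin{corollary}
For every classical twist $t$ of $\p_S$, the Lie bialgebra $(\p_S,\delta_t)$ is isomorphic to the
classical limit of $U(\p_S)$ with the coproduct $\cF^{-1}\Delta(\cdot)\cF$, where $\cF$ is built
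from the quadruple of $t$.
\end{corollary}

\section{Levi components of the twisted $R$-matrix}

For $j=1,2$ let $U_j\subseteq U$ be generated by $\h$ and the $e_i,f_i$ with $i\in\Gamma_j$. Let
$U_1^+$ be generated by $U_1$ and all $e_i$, and let $U_2^-$ be generated by $U_2$ and all $f_i$.
Killing the additional generators gives Hopf algebra maps $\pr_1:U_1^+\to U_1$ and
$\pr_2:U_2^-\to U_2$. With $A=\Theta J$ we have
\begin{gather}
J=(\tau_+\ot\id)A=(\id\ot\tau_-)A,\label{abrr}\\
\cR_Q=(J^{21})^{-1}q^{2r_\h}A,\qquad(\cR_Q^{21})^{-1}=(A^{21})^{-1}q^{-2r_\h^{21}}J.\label{fact}
\end{gather}
Equation \eqref{abrr} is a form of the modified ABRR equation of \cite{ESS}. The first tensor
factors of the two elements in \eqref{fact} lie in $U_1^+$ and $U_2^-$ respectively, so we may put
\[
\cL_1=(\pr_1\ot\id)\cR_Q,\qquad\cL_2=(\pr_2\ot\id)(\cR_Q^{21})^{-1}.
\]
These lie in the $\hbar$-adic tensor products $U_1\ot U$ and $U_2\ot U$. They determine each
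other as follows.

\begin{lemma}\label{levi}
Let $\pi_1$ and $\pi_2$ be representations of $U_1$ and $U_2$ on the same free module of finite
rank, with $\pi_2(e_{\tau i})=\pi_1(e_i)$ and $\pi_2(f_{\tau i})=\pi_1(f_i)$ for $i\in\Gamma_1$.
Suppose that there is a basis whose $c$-th vector has weight $\mu_c\in\h$ for $\pi_1$ and weight
$\mu'_c\in\h$ for $\pi_2$, and that $y=-T\mu'_c-T^*\mu_c$ does not depend on $c$. Then
\[
(\pi_2\ot\id)\cL_2=(1\ot q^y)\,(\pi_1\ot\id)(\cL_1)\,(1\ot q^y).
\]
\end{lemma}

\begin{proof}
Extend $\pi_j$ by $\pr_j$ and put $Y=1\ot q^y$. The relation for $[e_i,f_i]$ shows that
$(\mu'_c,h_{\tau i})=(\mu_c,h_i)$. With \eqref{bd} this gives
\[
(y,h_{\tau i})=(y,h_i)=(\mu'_c,s_{\tau i})-(\mu_c,s_i)\qquad(i\in\Gamma_1).
\]
Hence $\pi_2(E_{\tau i})=q^{(y,h_i)}\pi_1(E_i)$ and $\pi_2(F_{\tau i})=q^{(y,h_i)}\pi_1(F_i)$.
Also, each homogeneous term of $A$ has a bidegree $(\beta',-\beta)$ with $\beta'(y)=\beta(y)$. So
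\eqref{abrr} yields
\[
(\pi_2\ot\id)J=Y^{-1}(\pi_1\ot\id)(A)\,Y,\qquad
(\pi_2\ot\id)A^{21}=Y(\pi_1\ot\id)(J^{21})\,Y^{-1}.
\]
By the definition of $y$, $(\pi_2\ot\id)q^{-2r_\h^{21}}=Y(\pi_1\ot\id)(q^{2r_\h})\,Y$. Substitute
these three equalities into \eqref{fact}.
\end{proof}

\section{A closed formula for $\mathfrak{sl}(n)$}

Let $\LL=\mathfrak{sl}(n)[u,u^{-1}]$ with the trace form, $n\ge2$, and $I=\ZZ/n$. We enlarge $\h$
to all diagonal matrices. This adds a central orthogonal summand and does not affect Sections 4
and 5. Define $e_{ab}$ for all $a,b\in\ZZ$ by
\[
e_{i+kn,\,j+ln}=u^{l-k}e_{ij}\qquad(1\le i,j\le n),
\]
and put $\epsilon_a=e_{aa}$. In the second tensor factor $u$ is replaced by $v$. For $a<b$ and
$\alpha=\alpha_a+\dots+\alpha_{b-1}$ we give $e_{ab}$ the degree $\alpha$ and $e_{ba}$ the degree
$-\alpha$. If $b-a<n$, we also write
\[
e_\alpha=e_{ab},\qquad e_{-\alpha}=e_{ba},\qquad|\alpha|=b-a,\qquad
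p(\alpha)=\epsilon_a+\epsilon_b .
\]

The vector representation $\pi$ of $U$ sends $e_i$ to $e_{i,i+1}$ and $f_i$ to $e_{i+1,i}$. It
acts on $\CC^n[u,u^{-1}]$, which has a basis $\{w_a\}_{a\in\ZZ}$ with $e_{ab}w_b=w_a$ and
$uw_a=w_{a-n}$. Let $P$ be the flip of $\CC^n\ot\CC^n$. It is known \cite{Ji,FR} that
$(\pi\ot\pi)\cR$ is the expansion in $u/v$ of
\[
R_{st}(u,v)=q^{\sum_ie_{ii}\ot e_{ii}}+\omega\sum_{1\le i<j\le n}e_{ij}\ot e_{ji}
+\frac{\omega u}{v-u}P,
\]
multiplied by a scalar power series in $u/v$ with constant term $1$.

Fix a quadruple $Q$. A \emph{$\Gamma_j$-block} is a maximal interval $\{a,\dots,b\}\subset\ZZ$
such that $a,\dots,b-1$ lie in $\Gamma_j$ modulo $n$. It has at most $n$ elements. On a
$\Gamma_1$-block $X$ with $|X|\ge2$, the map $\tau$ is induced by a bijection
$c\mapsto c'=oc+\mathrm{const}$ onto a $\Gamma_2$-block $X'$, where $o=\pm1$. We take $o=1$ if
$|X|=2$. For a positive root $\alpha$ supported in $\Gamma_1$, simple or not, let $o(\alpha)$ be
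the sign of its block. If $\tau^k\alpha$ is defined and $k\ge1$, put
$\eta_j=o(\alpha)\,o(\tau\alpha)\cdots o(\tau^{j-1}\alpha)$ for $0\le j\le k$, and
\begin{equation}\label{N}
C=\frac{1-\eta_k}{2}\,(|\alpha|-1),\qquad
N=C-\frac12(\alpha,\tau^k\alpha)-\sum_{0<j<k,\ \eta_j=\eta_k}(\alpha,\tau^j\alpha).
\end{equation}

\begin{theorem}\label{ggs}
For every Belavin--Drinfeld quadruple on the extended Dynkin diagram of $\mathfrak{sl}(n)$, the
matrix $R=(\pi\ot\pi)(\cF^{21})^{-1}\,R_{st}\,(\pi\ot\pi)(\cF)$ equals
\begin{equation}\label{formula}
R(u,v)=q^s\Bigl(R_{st}(u,v)+\omega\sum_{\alpha,k}(-1)^C
\bigl(q^{-N}e_{\tau^k\alpha}\ot e_{-\alpha}-q^{N}e_{-\alpha}\ot e_{\tau^k\alpha}\bigr)\Bigr)q^s .
\end{equation}
The sum runs over the positive roots $\alpha$ and the integers $k\ge1$ for which $\tau^k\alpha$
is defined. For every complex $\hbar$ the matrix \eqref{formula} satisfies
\[
R^{12}(u_1,u_2)R^{13}(u_1,u_3)R^{23}(u_2,u_3)=R^{23}(u_2,u_3)R^{13}(u_1,u_3)R^{12}(u_1,u_2).
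\]
Up to a scalar factor it equals $1+\hbar(r_0+t_Q)+O(\hbar^2)$.
\end{theorem}

\begin{proof}
For formal $\hbar$, the QYBE and the classical limit follow from Theorem \ref{twist}. The right
side of \eqref{formula} is entire in $\hbar$, so it suffices to prove \eqref{formula}.

Since $\tau$ has no cycles, there is an additive function $\nu$ on the root lattice with
$\nu(\alpha_{\tau i})=\nu(\alpha_i)+1$ for $i\in\Gamma_1$. We shall use twice that
\begin{equation}\label{deg}
\text{the total degree of each term of $J^{\pm1}-1$ has height $0$ and positive $\nu$.}
\end{equation}

\emph{Step 1: two expansions.}
Put $R_{1}=R$ and $R_{-1}(u,v)=PR(v,u)P$. A direct computation for $R_{st}$, unaffected by
twisting, gives
\begin{equation}\label{unit}
R_1R_{-1}=1-\frac{\omega^2uv}{(u-v)^2}.
\end{equation}
The matrices $(\pi\ot\pi)(\cF^{\pm1})$ are Laurent polynomials in $u,v$, and at $u=v$ the flip $P$
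conjugates $(\pi\ot\pi)\cF$ to $(\pi\ot\pi)\cF^{21}$. So twisting does not change the residue at
$u=v$, and $R_\sigma-\sigma\omega uP/(v-u)$ is a Laurent polynomial for $\sigma=\pm1$.

Write the expansion of $R_\sigma$ in $u/v$ as $\sum e_{ab}\ot\ell^\sigma_{ab}$ and its expansion
in $v/u$ as $\sum e_{ab}\ot m^\sigma_{ab}$. Here $(a,b)$ runs over $\ZZ^2$ modulo $(n,n)$. The two
expansions of $uP/(v-u)$ differ by $\sum e_{ab}\ot e_{ba}$. Hence
\begin{equation}\label{jump}
\ell^\sigma_{ab}=m^\sigma_{ab}+\sigma\omega\,e_{ba}.
\end{equation}

\emph{Step 2: diagonal blocks.}
By \eqref{unit}, the first expansion of $R_\sigma$ is $(\pi\ot\pi)(\cR_Q^\sigma)$ times a scalar
series $1+O(u/v)$. The second is $(\pi\ot\pi)(\cR_Q^{21})^{-\sigma}$ times a scalar series
$1+O(v/u)$. In the basis $\{w_a\}$, the algebra $U_1^+$ is block upper triangular for the
$\Gamma_1$-blocks, and multiplication by $u$ is strictly so. Likewise $U_2^-$ is block lower
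triangular for the $\Gamma_2$-blocks, and $u^{-1}$ is strictly so. Let $\pi_X$ and $\pi_{X'}$ be
the representations of $U_1$ and $U_2$ on the spans of the blocks $X$ and $X'$. Then
\begin{gather}
(\pi_X\ot\pi)(\cL_1^\sigma)=(\ell^\sigma_{ab})_{a,b\in X},\qquad
(\pi_{X'}\ot\pi)(\cL_2^\sigma)=(m^\sigma_{ab})_{a,b\in X'},\label{blocks}\\
m^\sigma_{ab}=0\quad\text{if $a<b$ lie in different $\Gamma_2$-blocks.}\label{zero}
\end{gather}

\emph{Step 3: the recursion.}
Write $\ell^\sigma_\alpha$, $m^\sigma_\alpha$ for the coefficients of $e_\alpha$. Let $\alpha>0$
be supported in $\Gamma_1$, with block $X$ and sign $o$. We claim that
\begin{equation}\label{rec}
m^\sigma_{\tau\alpha}=(-q)^{-|\alpha|(\sigma-o\sigma)/2}\;q^{\sigma y}\,\ell^{o\sigma}_\alpha\,
q^{\sigma y},\qquad y=-\tfrac12\bigl(Tp(\tau\alpha)+o\,T^*p(\alpha)\bigr).
\end{equation}
By \eqref{bd}, the vector $-T\epsilon_{c'}-oT^*\epsilon_c$ does not depend on $c\in X$. Averaging
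over the two endpoints of $\alpha$ shows that it equals $y$. Identify $w_c$ with $w_{c'}$. If
$o=1$, then \eqref{rec} follows from \eqref{blocks} and Lemma \ref{levi} with $\pi_1=\pi_X$ and
$\pi_2=\pi_{X'}$.

Let $o=-1$. Now Lemma \ref{levi} applies to $\pi_2=\pi_{X'}$ and $\pi_1=\pi_X^\vee$, where
$\pi_X^\vee$ sends $e_i$, $f_i$, $h$ to $\pi_X(f_i)$, $\pi_X(e_i)$, $-\pi_X(h)$. The antipode
$\mathsf S$ of $U_1$ satisfies $\mathsf S(e_i)=-e_iq^{-h_i}$ and $\mathsf S(f_i)=-q^{h_i}f_i$.
Checking on generators, we find
\begin{equation}\label{dual}
\pi_X(\mathsf S^\sigma x)_{ab}=(-q)^{\sigma(b-a)}\,\pi_X^\vee(x)_{ba}\qquad(x\in U_1).
\end{equation}
The element $(\pr_1\ot\pr_1)\cF=\sum x'\ot x''$ is a quantum twist of $U_1$. Denote the twisted
coproduct by $\Delta'$. Its antipode is $\mathsf S'=z^{-1}\mathsf S(\cdot)z$, where
$z=\sum\mathsf S(x')x''$. Quasitriangularity of $\cR_Q$ gives
$(\Delta'\ot\id)\cL_1=\cL_1^{13}\cL_1^{23}$, and therefore
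$((\mathsf S')^{\sigma}\ot\id)(\cL_1^\sigma)=\cL_1^{-\sigma}$.

The term $q^s$ of $\cF$ contributes $1$ to $z$, because $s$ is skew. By \eqref{deg} all other
terms of $z$ have height $0$ and nonzero degree. Such elements act by zero under $\pi$, since the
only matrix units of height $0$ are the $e_{aa}$. So $\pi_X(z)=\pi_X(\mathsf S^{-1}z)=1$, and
$\pi_X(\mathsf S')^{\sigma}=\pi_X\mathsf S^\sigma$. With \eqref{blocks} and \eqref{dual} this gives
\[
\bigl((\pi_X^\vee\ot\pi)\cL_1^\sigma\bigr)_{ba}=(-q)^{-\sigma(b-a)}\,\ell^{-\sigma}_{ab}.
\]
If $e_\alpha=e_{ab}$, then $e_{\tau\alpha}=e_{b'a'}$. So \eqref{rec} again follows from Lemma
\ref{levi}.

\emph{Step 4: solving the recursion.}
By \eqref{jump}, \eqref{zero} and \eqref{rec}, the coefficient $m^\sigma_\beta$ is a sum with one
term for each pair $(\alpha,k)$ such that $\tau^k\alpha=\beta$ and $k\ge1$. Fix such a pair. Put
$p_j=p(\tau^j\alpha)$, $a_j=(\alpha,\tau^j\alpha)$ and $\sigma_j=\sigma\eta_k\eta_j$. The term is
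\[
\sigma_0\,\omega\,(-q)^{-|\alpha|(\sigma-\sigma_0)/2}\;q^{x}e_{-\alpha}q^{x},
\]
where, since $T+T^*=1$,
\[
x=-\frac12\sum_{j=1}^k\bigl(\sigma_jTp_j+\sigma_{j-1}T^*p_{j-1}\bigr)
=-\frac12\Bigl(\sigma_0T^*p_0+\sum_{0<j<k}\sigma_jp_j+\sigma Tp_k\Bigr).
\]
We have $q^xe_{-\alpha}q^x=q^{(x,p_0)}e_{-\alpha}$ and $(T^*p_0,p_0)=\frac12(p_0,p_0)=1$. For
$j\ge1$ the roots $\alpha$ and $\tau^j\alpha$ are distinct and of the same height. So their left
endpoints differ modulo $n$, and so do their right endpoints. This gives $(p_j,p_0)=-a_j$. Write
$s(\lambda,\mu)=(\lambda\ot\mu)(s)$. The term then equals
$\sigma\omega(-1)^Cq^{-\sigma N'}e_{-\alpha}$, with
\[
N'=\frac{1-\eta_k}{2}|\alpha|
+\frac12\Bigl(\eta_k-\sum_{0<j<k}\eta_k\eta_ja_j-\frac{a_k}2-s(p_k,p_0)\Bigr).
\]

On the other hand,
\[
q^s(e_\beta\ot e_{-\alpha})q^s=q^\kappa\,e_\beta\ot e_{-\alpha},\qquad
q^s(e_{-\alpha}\ot e_\beta)q^s=q^{-\kappa}\,e_{-\alpha}\ot e_\beta,
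\]
where $\kappa=\frac12\bigl(s(p_k,p_0)-s(\beta,\alpha)\bigr)$. Condition \eqref{bd} says that
$s(\lambda,\alpha_i-\alpha_{\tau i})=\frac12(\lambda,\alpha_i+\alpha_{\tau i})$. Summing it along
the orbit of $\alpha$, we get
\[
s(\beta,\alpha)=s(\alpha,\alpha-\beta)=1+\sum_{0<j<k}a_j+\frac{a_k}2 .
\]
Consequently
\[
N'+\kappa=C-\frac{a_k}2-\sum_{0<j<k}\frac{1+\eta_k\eta_j}2\,a_j=N .
\]

\emph{Step 5: conclusion.}
By Step 1, $D=R-q^sR_{st}q^s$ is a Laurent polynomial. By \eqref{deg} its terms
$e_{ab}\ot e_{cd}$ have total height $0$ and nonzero total degree. So in each of them exactly one
of $a<b$ and $c<d$ holds. The expansions in $v/u$ of $R_{st}(u,v)$ and $PR_{st}(v,u)P$ contain no
first factor $e_{ab}$ with $a<b$. Therefore
\[
D=\sum_{a<b}\bigl(e_{ab}\ot m^{1}_{ab}+m^{-1}_{ab}\ot e_{ab}\bigr),
\]
where the superscripts are the values of $\sigma$. By \eqref{zero} and Step 4, this is
\eqref{formula}.
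\end{proof}

\begin{corollary}
Every quasi-trigonometric solution for $\mathfrak{sl}(n)$ is quantized, up to a gauge
transformation, a dilation of $u,v$ and a scalar factor, by the matrix \eqref{formula} of a
quadruple with $0\notin\Gamma_1$, with $\hbar$ replaced by $-\hbar$.
\end{corollary}

\begin{proof}
Combine Example \ref{exqt} with Theorems \ref{main} and \ref{ggs}.
\end{proof}

\begin{remark}
If $0\notin\Gamma_1\cup\Gamma_2$, then $R(0,v)$ is a constant solution of the QYBE. Up to the
order of the tensor factors it is the matrix of \cite{GGS}, and we recover the theorem of
\cite{S1}.
\end{remark}

\begin{example}
For $n=2$, $\tau(1)=0$ and $s=0$ we have $N=1$. This gives the known seven-vertex matrix
\[
R=R_{st}+\omega\,(q^{-1}u-qv)\,e_{21}\ot e_{21}.
\]
\end{example}

\begin{example}
Let $n=4$, $\tau(1)=0$ and $\tau(2)=3$. This triple uses every vertex and reverses the
orientation, so it is covered neither by \cite{S1} nor by \cite{S2,P}. The roots $\alpha_1$,
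$\alpha_2$, $\alpha_1+\alpha_2$ have $N=\frac12$, $\frac12$, $2$, and
\begin{align*}
q^{-s}Rq^{-s}=R_{st}&+\omega q^{-1/2}\,(u\,e_{41}\ot e_{21}+e_{34}\ot e_{32})\\
&-\omega q^{1/2}\,(v\,e_{21}\ot e_{41}+e_{32}\ot e_{34})
-\omega\,(q^{-2}u-q^2v)\,e_{31}\ot e_{31}.
\end{align*}
\end{example}

\section{Appendix}

\begin{proof}[Proof of Proposition \ref{spin}]
The vector $1$ generates $\mathbb S$ over the Clifford algebra and spans the common kernel of
$\gamma(E^+)$. So an operator which commutes with $\gamma(E)$ is a scalar. If it also has nonzero
degree, it is zero.

Let $\{y_a\}$, $\{y^a\}$ be dual homogeneous bases of $E$. For $x=e_i$ or $x=f_i$ put
\[
\widetilde x=\frac12\sum_a\gamma([x,y_a])\,\gamma(y^a).
\]
The two factors of each term anticommute, since their heights add up to $\pm1$. In all but
finitely many terms one of them has large positive height, so the sum is finite on each vector of
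$\mathbb S$. The Clifford relations give $[\widetilde x,\gamma(y)]=\gamma([x,y])$.

Let the Cartan subalgebra $\widehat\h$ of $\hg$ act on $\bigwedge E^-$ in the natural way, shifted
by a weight $\Lambda$. The operator $[\widetilde e_i,\widetilde f_j]-\delta_{ij}h_i$ commutes with
$\gamma(E)$. Hence it vanishes for $i\ne j$ and is a scalar for $i=j$. The $h_i$ are linearly
independent in $\widehat\h$, so we can choose $\Lambda$ for which these scalars vanish. The Serre
expressions in the $\widetilde e_i$ and in the $\widetilde f_i$ commute with $\gamma(E)$ and have
nonzero degree, so they vanish too. By the Gabber--Kac theorem \cite[Theorem 9.11]{K} we obtain an
action of $\hg$ with the required commutation rule. Its character is
\[
\mathrm{ch}\,\mathbb S=2^{\dim E_0^-}\,e^\Lambda\prod_{\alpha>0}(1+e^{-\alpha})^{\mathrm{mult}\,\alpha}.
\]

Each $\alpha_i$-string of roots is finite. So only finitely many positive roots have their
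coefficients at the $\alpha_j$, $j\ne i$, below a given bound. It follows that each
$\alpha_i$-string of weights of $\mathbb S$ is finite, and $\mathbb S$ is an integrable module in
the category $\mathcal O$. The string through $\Lambda$ is $\{\Lambda,\Lambda-\alpha_i\}$, so
$\Lambda(\alpha_i^\vee)=1$. Only these values of $\Lambda$ were constrained, so we may take
$\Lambda=\rho$.

The Weyl--Kac character formula and the denominator identity give
\[
\mathrm{ch}\,L(\rho)=e^\rho\prod_{\alpha>0}
\Bigl(\frac{1-e^{-2\alpha}}{1-e^{-\alpha}}\Bigr)^{\mathrm{mult}\,\alpha}.
\]
Thus $\mathrm{ch}\,\mathbb S$ is a multiple of $\mathrm{ch}\,L(\rho)$. By complete reducibility
\cite[Theorem 10.7]{K}, $\mathbb S$ is a direct sum of copies of $L(\rho)$.
\end{proof}

\end{document}
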